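\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\e{\varepsilon}
\def\M{\mathbf M}
\def\C{\mathscr C}
\def\E{\mathcal E}
\newcommand{\cur}[1]{[\![#1]\!]}
\DeclareMathOperator{\SV}{SV}
\DeclareMathOperator{\Area}{Area}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Collapse of minimizing sequences in the spherical Plateau problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a finitely generated torsion-free group and an integral homology class of degree two which has positive spherical volume, but whose only spherical Plateau solution is zero. Along every minimizing sequence, the mass of the balls of a fixed radius tends to zero uniformly. Hence the realization of the spherical volume by spherical Plateau solutions, proved by Song for torsion-free hyperbolic groups, fails for general finitely generated groups.
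\end{abstract}

\maketitle

\section{Introduction}

In \cite{Song1}, Song formulates a Plateau problem whose infimum is the spherical volume of Besson, Courtois and Gallot \cite{BCG91,BCG95}. A countable group $\Gamma$ acts on the unit sphere of $\ell^2(\Gamma)$, and one minimizes the mass among the integral cycles of the quotient which represent a given class $h\in H_n(\Gamma;\Z)$. By Wenger's compactness theorem \cite{Wenger11}, every minimizing sequence has a subsequence converging in the intrinsic flat topology. The limits are called spherical Plateau solutions. Up to scaling, they recover the metric of a closed negatively curved locally symmetric manifold of dimension at least three, and the hyperbolic part of a closed $3$-manifold, see \cite{Song1}. A possible application to Cannon's conjecture is discussed in \cite{CN}.

The quotient is not locally compact and has no lower bound on the injectivity radius. The direct method therefore shows only that the mass of a solution is at most the spherical volume. Song proved in \cite{Song2} that equality holds for every homology class of a torsion-free hyperbolic group, and that the solutions are then mass-minimizing cycles in an ultralimit of the quotient. His proof depends on a description of the thin part of the quotient, whose components carry cyclic subgroups of $\Gamma$. The realization of the spherical volume in general was left open, see the discussion of \cite[Questions 3.3 and 3.4]{Song1} in \cite[Section 1.1]{Song2}. To our knowledge, it was not even known whether a class of positive spherical volume must have a nonzero solution.

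The purpose of this paper is to show that, for general group homology classes, the whole mass can be lost along every minimizing sequence, see Theorem \ref{main}. Our group is finitely generated and torsion-free. The construction does not give a finite presentation, so it does not settle the case of fundamental classes of closed manifolds.

The proof has two main ingredients. The first is a decomposition theorem, see Theorem \ref{dec}: a surface of small area can be cut into closed surfaces lying in the thin part, at no cost in area. The cut is chosen by the argument which gives lower density bounds for quasiminimal sets \cite{DS} and for limits of minimizing sequences \cite[Section 5.2]{DR}. If a region has little mass, then at some level it is cheaper to remove the region than to keep it.

The second ingredient is a supply of integral classes with arbitrarily small positive spherical volume, see Proposition \ref{small}. For the simplicial volume, such classes were constructed by Heuer and L\"oh \cite{HL}. Ours live in non-amenable groups which approximate a solvable group. This mechanism is familiar from non-uniform non-amenability \cite{Osin} and from the use of wreath products in non-uniform exponential growth \cite{Wilson}.

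We then use hyperbolic $3$-manifolds to make one class $h$ homologous, for every $k$, to a sum of many small classes. The total volume of the $k$-th sum is larger than a fixed number $V$ and tends to $V$. The decomposition theorem shows that these sums are essentially the only cheap representatives of $h$. A minimizing sequence is thus forced to let $k$ tend to infinity, and it breaks into smaller and smaller pieces.

\section{Notation and main result}

Homology has integer coefficients. If $Q$ is the fundamental group of a closed connected oriented surface of positive genus, $[Q]\in H_2(Q)$ is its fundamental class. Subgroups of finite index in $Q$ carry the induced orientation.

\subsection{Spherical quotients}
Let $\Gamma$ be a nontrivial countable torsion-free group. We denote by $S_\Gamma$ the unit sphere of the real Hilbert space $\ell^2(\Gamma)$, with its geodesic distance $d$. The left regular action of $\Gamma$ on $S_\Gamma$ is free and proper. The quotient $X_\Gamma:=S_\Gamma/\Gamma$ is a complete Hilbert manifold and a $K(\Gamma,1)$, and $B_{x,r}$ denotes its open ball of center $x$ and radius $r$. The function
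\[
\delta(x):=\inf_{\gamma\neq1}d(\gamma x,x)
\]
descends to a $2$-Lipschitz function on $X_\Gamma$. A loop through $x$ of length less than $\delta(x)$ lifts to a closed loop in $S_\Gamma$.

\subsection{Cycles and spherical volume}
We use the integral currents of Ambrosio and Kirchheim \cite{AK}, with mass measure $\|C\|$ and mass $\M(C)$. The homology of compactly supported integral currents in $X_\Gamma$ is $H_*(\Gamma)$, see \cite{RS} and \cite[Section 3.2]{Song1}. Let $\C(h)$ be the set of compactly supported integral cycles representing $h\in H_2(\Gamma)$.

\begin{definition}[\cite{Song1,Song2}]
The \emph{spherical volume} of $h$ is
\[
\SV(h)=\SV_\Gamma(h):=\inf\{\M(C):C\in\C(h)\}.
\]
A sequence $(C_j)\subseteq\C(h)$ is \emph{minimizing} if $\M(C_j)\to\SV(h)$. A \emph{spherical Plateau solution} for $h$ is an integral current space which is the limit of a minimizing sequence in the intrinsic flat topology of \cite{SW}.
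\end{definition}

By a \emph{surface} in $X_\Gamma$ we mean a Lipschitz map $\varphi:\Sigma\to X_\Gamma$, where $\Sigma$ is a closed oriented $2$-manifold, possibly disconnected or empty. We write $\Area(\varphi)$ for the integral of its Jacobian, $\cur\varphi$ for the associated cycle, and $[\varphi]$ for its homology class. Thus
\[
\SV([\varphi])\le\M(\cur\varphi)\le\Area(\varphi).
\]

\subsection{The main result}

\begin{theorem}\label{main}
There is a constant $\kappa>0$ such that, for every $V\in(0,\kappa)$, there exist a torsion-free group $\Gamma$ generated by four elements and a class $h\in H_2(\Gamma)$ with the following properties:
\begin{itemize}
\item[(a)] $\SV(h)=V$;
\item[(b)] every minimizing sequence $(C_j)\subseteq\C(h)$ satisfies
\[
\lim_{j\to\infty}\ \sup_{x\in X_\Gamma}\|C_j\|(B_{x,1/400})=0;
\]
\item[(c)] every minimizing sequence converges to zero in the intrinsic flat topology.
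\end{itemize}
In particular, $h$ has positive spherical volume and its only spherical Plateau solution is zero.
\end{theorem}

\begin{remark}
The class $h$ is the fundamental class of a surface subgroup of genus two. Property (b) shows that the mass is not lost by cancellation in the limit. It spreads out, so that no choice of base points recovers any of it.
\end{remark}

\noindent\textbf{Open Question.}
Can the same happen in a finitely presented group, or for the fundamental class of a closed manifold? Our construction uses infinitely many relations, whose choice depends on the exact values of infinitely many spherical volumes.

\section{Preliminary results}

\subsection{Surfaces in spherical quotients}

\begin{lemma}\label{approx}
For every $C\in\C(h)$ and $\eta>0$ there is a smooth surface $\varphi$ such that $[\varphi]=h$, $\Area(\varphi)<\M(C)+\eta$, and the flat distance between $C$ and $\cur\varphi$ is less than $\eta$.
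\end{lemma}

\begin{proof}
The cycle $C$ can be approximated, in flat distance and in mass, by homologous cycles made of finitely many totally geodesic triangles \cite[Section 1.7]{Song1}. Subdivide such a cycle so that its triangles meet along common faces, and repeat each triangle according to its multiplicity. Then glue in pairs the edges which cancel in the boundary. We obtain a surface whose area is the mass of the cycle. Mollification changes its area and its current by arbitrarily small amounts.
\end{proof}

\begin{lemma}\label{basic}
Let $\Gamma$, $\Gamma_j$ and $\Lambda$ be nontrivial countable torsion-free groups.
\begin{itemize}
\item[(1)] $\SV(-h)=\SV(h)$ and $\SV(h+h')\le\SV(h)+\SV(h')$.
\item[(2)] $\SV_\Lambda(\theta_*h)\le\SV_\Gamma(h)$ for every homomorphism $\theta:\Gamma\to\Lambda$.
\item[(3)] Let $\Lambda\le\Gamma$. If a surface $\varphi$ in $X_\Gamma$ has a lift to $S_\Gamma/\Lambda$ with class $z\in H_2(\Lambda)$, then $\SV_\Lambda(z)\le\Area(\varphi)$. If $\Lambda$ has finite index $D$, the transfer of $h\in H_2(\Gamma)$ has spherical volume at most $D\SV_\Gamma(h)$.
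\item[(4)] Let $Q$ be the fundamental group of a closed oriented surface of positive genus. Let $\rho_j:Q\to\Gamma_j$ be homomorphisms and $x_j\in S_{\Gamma_j}$, with $\|\rho_j(q)x_j-x_j\|\to0$ for every $q\in Q$. Then $\SV(\rho_{j*}[Q])\to0$.
\item[(5)] A class represented by a torus has zero spherical volume.
\end{itemize}
\end{lemma}

\begin{proof}
Property (1) is clear. For (2), use the equivariant $1$-Lipschitz map $S_\Gamma\to S_\Lambda$ which sends $x$ to the function $\lambda\mapsto\|x\|_{\ell^2(\theta^{-1}(\lambda))}$.

For (3), let $T$ be a set of representatives of the cosets $\Lambda\gamma$. The map sending $x$ to $\lambda\mapsto\|x\|_{\ell^2(\lambda T)}$ is $\Lambda$-equivariant and $1$-Lipschitz, which gives the first claim. For the second, apply the first to the pullback of a surface under the $D$-sheeted covering $S_\Gamma/\Lambda\to X_\Gamma$, and use Lemma \ref{approx}.

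For (4), choose a smooth compactly supported function $\chi$ on the universal cover of the surface, with $\sum_q\chi(q^{-1}p)=1$. The equivariant maps
\[
F_j(p):=\sum_{q\in Q}\chi(q^{-1}p)\,\rho_j(q)x_j
\]
satisfy $F_j-x_j\to0$ in $C^1$ on compact sets. For large $j$, the map $F_j/\|F_j\|$ therefore descends to a surface of class $\rho_{j*}[Q]$, and its area tends to zero.

Finally, $\ell^2(\Z^2)$ has almost invariant unit vectors, so (5) follows from (4) and (2).
\end{proof}

We shall use two known inequalities.

\begin{theorem}[Gromov \cite{Gromov}]\label{sys}
There is a universal constant $c_1>0$ such that every surface $\varphi$ with image in $\{\delta\ge r\}$ and with $\Area(\varphi)<c_1r^2$ satisfies $[\varphi]=0$.
\end{theorem}

This is a form of the relative systolic inequality \cite[Appendix 2]{Gromov}. If a closed oriented Riemannian surface of area $A$ is mapped to an aspherical space with nonzero fundamental class, then some loop of length at most a universal constant times $\sqrt A$ has non-contractible image. To deduce Theorem \ref{sys}, mollify $\varphi$ and use the pullback metric plus a small multiple of a fixed metric.

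\begin{theorem}[Wenger \cite{Wenger05}]\label{iso}
There is a universal constant $c_2$ such that every integral $2$-cycle $T$ in a Banach space bounds an integral current of mass at most $c_2\M(T)^{3/2}$.
\end{theorem}

\subsection{Margulis families}

\begin{definition}
A \emph{Margulis family} of a torsion-free group $\Gamma$ is a conjugation-invariant family $\E$ of nontrivial subgroups such that:
\begin{itemize}
\item[(M1)] every $\gamma\neq1$ belongs to exactly one member of $\E$;
\item[(M2)] every member is its own normalizer;
\item[(M3)] if $S\subseteq\Gamma$ is finite, symmetric, contains $1$, and is not contained in a member, then $S^8$ contains a basis of a free subgroup of rank two.
\end{itemize}
A nontrivial group has \emph{property} (F) if any two elements generate a free subgroup and the centralizer of every nontrivial element is cyclic.
\end{definition}

Free groups have property (F), and so do the fundamental groups of closed orientable surfaces of genus at least two.

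\begin{lemma}\label{families}
\begin{itemize}
\item[(1)] In a group with property \emph{(F)}, the centralizers of the nontrivial elements form a Margulis family.
\item[(2)] Let $\E$ be a Margulis family of $\Gamma$, let $E\in\E$, and let $\E'$ be a Margulis family of $E$. Replacing the conjugates of $E$ by all the $\Gamma$-conjugates of the members of $\E'$ gives a Margulis family of $\Gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
In (1), commuting nontrivial elements have the same centralizer, which gives (M1). If $g$ normalizes a centralizer $\langle a\rangle$, the free group $\langle g,a\rangle$ has a nontrivial cyclic normal subgroup. It is therefore cyclic, which gives (M2). Two non-commuting elements form a basis of a free group of rank two, which gives (M3).

In (2), if $E\cap gEg^{-1}\neq1$ then $g\in E$, by (M1) and (M2). Hence (M1) and (M2) for the new family reduce to the same properties of $\E'$. For (M3), apply it first to $\E$ and then to a conjugate of $\E'$.
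\end{proof}

\begin{lemma}\label{tree}
Let a torsion-free group $\Gamma$ act on a tree. Assume that the vertices are colored black and white, invariantly under $\Gamma$, with adjacent vertices of different colors, and that:
\begin{itemize}
\item the stabilizers of the black vertices are nontrivial;
\item the stabilizers of the white vertices have property \emph{(F)};
\item the stabilizers of two distinct edges at a white vertex intersect trivially.
\end{itemize}
Then $\Gamma$ has a Margulis family consisting of the stabilizers of the black vertices and of infinite cyclic groups.
\end{lemma}

\begin{proof}
By the last assumption, a nontrivial element fixes at most one black vertex and fixes no segment of length $3$. We define a subgroup $E(\gamma)$ for each $\gamma\neq1$, distinguishing three cases.

If $\gamma$ fixes a black vertex, $E(\gamma)$ is the stabilizer of that vertex. It contains the centralizer of $\gamma$, because the vertex is unique.

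If $\gamma$ is elliptic and fixes no black vertex, it fixes exactly one vertex $w$, which is white. Then $E(\gamma)$ is the centralizer of $\gamma$ in the stabilizer of $w$. By the previous case, no nontrivial element of $E(\gamma)$ fixes a black vertex.

If $\gamma$ is hyperbolic, $E(\gamma)$ is the stabilizer of its axis. This group acts faithfully on the axis and is torsion-free, so it is an infinite cyclic group of translations.

In each case $E(\gamma')=E(\gamma)$ for all nontrivial $\gamma'\in E(\gamma)$, which gives (M1). The normalizer of $E(\gamma)$ preserves the corresponding vertex or axis. Together with Lemma \ref{families}(1) in the second case, this gives (M2).

Let $S\neq\{1\}$ be as in (M3). If all elements of $S^2$ are elliptic, then $S$ fixes a vertex \cite[I.6.5]{Serre}, which must be white. The elements of $S$ cannot all commute, since $S$ would then lie in $E(\gamma)$ for any nontrivial $\gamma\in S$. Hence two of them form a free basis.

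Otherwise some $g\in S^2$ is hyperbolic, with axis $L$ and translation length $\tau\ge2$. There is $s\in S$ with $sL\neq L$, and $g':=sgs^{-1}$ has axis $sL$. If $L\cap sL$ contained a segment of length $\tau+3$, one of the elements $g^{-1}(g')^{\pm1}$ would fix a segment of length $3$. It would be trivial, forcing $sL=L$. Thus $L\cap sL$ is empty or has length less than $3\tau$. By the ping-pong lemma \cite[Lemma 2.6]{CM}, the elements $g^3$ and $sg^3s^{-1}$ of $S^8$ form a free basis.
\end{proof}

\begin{lemma}\label{three}
Given at least two closed connected orientable surfaces of genus at least two, there is a compact connected oriented hyperbolic $3$-manifold $W$ whose boundary is totally geodesic and homeomorphic to their disjoint union. The group $\pi_1(W)$ has property \emph{(F)}, the boundary components are $\pi_1$-injective, and a nontrivial element of $\pi_1(W)$ preserves at most one boundary component of the universal cover.
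\end{lemma}

\begin{proof}
A connected sum of handlebodies has the required boundary. By Myers' theorem \cite{Myers}, it contains a knot whose exterior is irreducible and has no essential discs, annuli or tori. Thurston's hyperbolization and Dehn filling theorems \cite{Thurston}, applied to the double along the components of genus at least two, give $W$.

The universal cover of $W$ is a convex subset of hyperbolic space bounded by disjoint planes. Every nontrivial element is loxodromic and has cyclic centralizer. Its axis lies in each boundary plane that it preserves, so it preserves at most one.

By \cite[Theorem VI.4.1]{JS}, a two-generator subgroup of the fundamental group of an atoroidal Haken manifold is free, free abelian, or of finite index. Here $\Z^2$ does not occur. Finite index does not occur either, since $\chi(W)=\chi(\partial W)/2\le-2$ implies that every finite cover has first Betti number at least $3$.
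\end{proof}

\section{A decomposition theorem}

This section contains the analytic part of the proof. Step 1 below is an elementary version, for Margulis families, of the Margulis lemma in \cite{Song2}.

\begin{theorem}\label{dec}
There is a universal constant $\kappa>0$ with the following property. Let $\E$ be a Margulis family of $\Gamma$, let $\varphi$ be a smooth surface in $X_\Gamma$ with $\Area(\varphi)<\kappa$, and let $\eta>0$. Then there are surfaces $\varphi_0,\dots,\varphi_p$ and pairwise non-conjugate $E_1,\dots,E_p\in\E$ such that:
\begin{itemize}
\item[(1)] $\cur\varphi=\sum_{l=0}^p\cur{\varphi_l}$ and $[\varphi]=\sum_{l=1}^p[\varphi_l]$;
\item[(2)] $\varphi_l$ lifts to $S_\Gamma/E_l$ for $l\ge1$;
\item[(3)] $\frac13\Area(\varphi_0)+\sum_{l=1}^p\Area(\varphi_l)\le\Area(\varphi)+\eta$;
\item[(4)] every ball of radius $1/400$ meets the image of at most one of $\varphi_1,\dots,\varphi_p$.
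\end{itemize}
\end{theorem}

\begin{proof}
Set $\e:=1/16$ and $\kappa:=\e^2\min\{1/1152,\ c_1/24\}$.

\emph{Step 1: the thin part.} Let $a,b\in\Gamma$ be a basis of a free subgroup. As a representation of this subgroup, $\ell^2(\Gamma)$ is a multiple of the regular one. By Kesten's theorem \cite{Kesten}, the operator $a+a^{-1}+b+b^{-1}$ has norm $2\sqrt3$. Hence
\begin{equation}\label{kesten}
\|ax-x\|^2+\|bx-x\|^2\ge4-2\sqrt3>\tfrac12\qquad\text{for every }x\in S_\Gamma.
\end{equation}
For $x\in S_\Gamma$ with $\delta(x)<\e$, consider
\[
A(x):=\{\gamma\in\Gamma:d(\gamma x,x)<\e\}\neq\{1\}.
\]
This set is symmetric, and it is finite because $\gamma\mapsto\langle\gamma x,x\rangle$ vanishes at infinity. The elements of $A(x)^8$ move $x$ by less than $1/2$. By \eqref{kesten}, (M3) and (M1), the set $A(x)$ lies in a unique member $E(x)\in\E$.

A nontrivial element of $A(x)$ also belongs to $A(x')$ for $x'$ near $x$, so $E(\cdot)$ is locally constant. Moreover $E(\gamma x)=\gamma E(x)\gamma^{-1}$. Thus each component of $\{\delta<\e\}\subseteq X_\Gamma$ determines a conjugacy class of members $E\in\E$. The image of its fundamental group normalizes such a member $E$, and so lies in $E$ by (M2). Every connected surface in that component therefore lifts to $S_\Gamma/E$.

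\emph{Step 2: choice of the cut.} Let $\Sigma$ be the domain of $\varphi$. Adding a small multiple of a fixed metric to the pullback metric, we obtain a Riemannian metric on $\Sigma$ for which $\varphi$ is $1$-Lipschitz and whose total area $A$ satisfies
\[
A<\min\{\kappa,\Area(\varphi)+\eta\}.
\]
Choose a smooth function $f$ on $\Sigma$ with $|f-\delta\circ\varphi|<\e/16$ and $|\nabla f|\le3$. Let $m(t)$ be the area of $\{f>t\}$ and $\ell(t)$ the length of $\{f=t\}$. By the coarea formula, $\ell(t)\le-3m'(t)$ for a.e.\ $t$.

We claim that some regular value $t\in(\e/2,3\e/4)$ satisfies
\begin{equation}\label{cut}
\ell(t)^2\le m(t)/2.
\end{equation}
Otherwise, for a.e.\ $t$ in this interval the level set is nonempty, $m(t)>0$, and
\[
(\sqrt m)'(t)\le-\frac{\ell(t)}{6\sqrt{m(t)}}\le-\frac1{6\sqrt2}.
\]
Since $\sqrt m$ is nonincreasing, this gives $m(\e/2)\ge\e^2/1152\ge\kappa>A$, a contradiction.

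\emph{Step 3: capping.} Fix $t$ as in \eqref{cut}, so that $\ell(t)<\e/48$. On $\{f=t\}$ we have $7\e/16<\delta\circ\varphi<13\e/16$. Hence the image of each circle of $\{f=t\}$ lifts to a closed loop in $S_\Gamma$.

If such a circle has length $\lambda$, the geodesic cone over the lifted loop from one of its points has area at most $\lambda^2$. It stays within distance $\lambda/2$ of that point. The projections of these cones to $X_\Gamma$ thus lie in $\{5\e/12<\delta<5\e/6\}$, and their total area is at most $\ell(t)^2\le m(t)/2$.

Close up $\varphi|_{\{f\le t\}}$ and $\varphi|_{\{f\ge t\}}$ with these cones, taken with opposite orientations. We obtain surfaces $\varphi'$ and $\varphi_0$, respectively, with $\cur\varphi=\cur{\varphi'}+\cur{\varphi_0}$ and
\begin{equation}\label{areas}
\Area(\varphi')\le A-\tfrac12m(t),\qquad\Area(\varphi_0)\le\tfrac32m(t).
\end{equation}
The image of $\varphi_0$ lies in $\{\delta\ge\e/4\}$, and its area is less than $3\kappa/2\le c_1(\e/4)^2$. By Theorem \ref{sys}, $[\varphi_0]=0$.

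The image of $\varphi'$ lies in $\{\delta<5\e/6\}$. Group its components according to the conjugacy classes of Step 1, and call the resulting surfaces $\varphi_1,\dots,\varphi_p$. Then (1) and (2) hold, and (3) follows from \eqref{areas}.

Finally, on a ball of radius $1/400$ which meets the image of $\varphi'$ we have $\delta<5\e/6+1/100<\e$. The ball therefore lies in one component of $\{\delta<\e\}$, which proves (4).
\end{proof}

\begin{corollary}\label{gap}
If $\Gamma$ has property \emph{(F)}, every nonzero $h\in H_2(\Gamma)$ satisfies $\SV(h)\ge\kappa$.
\end{corollary}

\begin{proof}
If $\SV(h)<\kappa$, apply Lemma \ref{approx} and Theorem \ref{dec} with the family of Lemma \ref{families}(1). Since $H_2(\Z)=0$, we get $h=0$.
\end{proof}

\section{Classes of small spherical volume}

\begin{proposition}\label{small}
For every $\eta>0$ there are a closed oriented surface of genus at least two with fundamental group $Q$, a countable torsion-free group $H$, a homomorphism $\rho:Q\to H$ and a number $v\in(0,\eta)$ such that $t:=\rho_*[Q]$ satisfies
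\[
\SV(t)\le(1+\eta)v,\qquad\SV(mt)\ge v\quad\text{for every integer }m\neq0.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the groups.} Let $G:=\langle a,b\mid[a,b]^2\rangle$, where $[a,b]=aba^{-1}b^{-1}$. This is the cocompact Fuchsian group whose quotient orbifold is a torus with one cone point of order two. Let $\alpha:G\to\Z^2$ be the abelianization, and fix a torsion-free subgroup $Q\le G$ of finite index. Every subgroup $Q'\le Q$ of finite index is the group of a closed surface of genus at least two, which is a branched cover of the torus. Hence
\begin{equation}\label{degree}
\alpha_*[Q']\neq0\quad\text{in }H_2(\Z^2).
\end{equation}

For $N\ge2$, let $A_N:=(\Z/N\Z)^2$, with standard generators $e_1,e_2$. Consider the wreath product $G^{A_N}\rtimes A_N$, where $A_N$ acts on functions by translation. Define $f_a,f_b\in G^{A_N}$ by
\[
f_a(i,j):=\begin{cases}a&\text{if }i=0,\\1&\text{otherwise,}\end{cases}
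\qquad
f_b(i,j):=\begin{cases}b&\text{if }j=0,\\1&\text{otherwise.}\end{cases}
\]
Since $f_a$ commutes with $e_2$ and $f_b$ commutes with $e_1$, we have $[f_ae_1,f_be_2]=[f_a,f_b]$. This function equals $[a,b]$ at the origin and $1$ elsewhere, so its square is trivial. We obtain a homomorphism
\[
\psi_N:G\to G^{A_N}\rtimes A_N,\qquad\psi_N(a)=f_ae_1,\quad\psi_N(b)=f_be_2.
\]
Set $R_N:=Q\cap\ker\psi_N$ and $H_N:=Q/[R_N,R_N]$. Let $\rho_N:Q\to H_N$ be the projection and $t_N:=\rho_{N*}[Q]$.

On $G_N:=\alpha^{-1}(N\Z^2)$ the map $\psi_N$ takes values in $G^{A_N}$. Evaluation at the origin gives a homomorphism $\pi:G_N\to G$, which is trivial on $R_N$. We claim that
\begin{equation}\label{scale}
\alpha=N\,\alpha\circ\pi\quad\text{on }G_N.
\end{equation}
Indeed, compose $\psi_N$ with the natural map to $(\Z^2)^{A_N}\rtimes A_N$. The images of $a$ and $b$ now commute, so the composition factors through $\alpha$. It sends $a^N$ and $b^N$ to the constant functions $\alpha(a)$ and $\alpha(b)$, which proves \eqref{scale}. In particular $\pi(Q\cap G_N)$ is infinite, so $R_N$ has infinite index in $Q$.

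The group $H_N$ is torsion-free, by the classical argument for $F/[R,R]$ with $F$ free. Suppose that $q^m\in[R_N,R_N]$ with $m\ge1$, and put $J:=\langle q,R_N\rangle$. Then $J/R_N$ is finite cyclic. Hence $J$ and $R_N$ have infinite index in $Q$, are free, and have torsion-free abelianizations. From $q^m\in[J,J]$ we get $q\in[J,J]\subseteq R_N$, and then $q\in[R_N,R_N]$.

\emph{Step 2: a lower bound.} The subgroup $Q':=Q\cap\pi^{-1}(Q)$ contains $R_N$ and has finite index $D_N$ in $Q$. By \eqref{degree} and \eqref{scale}, $\pi_*[Q']\neq0$ in $H_2(Q)\cong\Z$.

The subgroup $H':=\rho_N(Q')$ has index $D_N$ in $H_N$, and the transfer of $t_N$ to $H'$ is the image of $[Q']$. Moreover $\pi:Q'\to Q$ factors through $H'$. Lemma \ref{basic}(2),(3) and Corollary \ref{gap} give
\begin{equation}\label{lowerN}
D_N\SV(mt_N)\ge\SV_Q(m\,\pi_*[Q'])\ge\kappa\qquad\text{for every }m\neq0.
\end{equation}

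\emph{Step 3: an upper bound.} The commutator subgroup $G'$ of $G$ is generated by the elements
\[
c_{ij}:=a^ib^j[a,b]b^{-j}a^{-i},\qquad(i,j)\in\Z^2,
\]
as is already the case in the free group on $a,b$. The function $\psi_N(c_{ij})$ is supported at the single point $(i,j)\bmod N$. Given finitely many $c_{ij}$, their images therefore commute for all large $N$. It follows that each element of $[G',G']$ lies in $\ker\psi_N$ for all large $N$.

Put $R:=Q\cap[G',G']$. Each element of $[R,R]$ is then trivial in $H_N$ for all large $N$. The group $\Lambda:=Q/[R,R]$ is solvable, hence amenable.

Fix a finite generating set $B$ of $Q$ and a number $\theta>0$. There is a finitely supported probability measure $\mu$ on $\Lambda$ with $\|q\mu-\mu\|_1<\theta$ for all $q\in B$. Let $\sigma:\Lambda\to Q$ be a set-theoretic section. For $q\in B$ and $y$ in the support of $\mu$, the elements $q\sigma(y)$ and $\sigma(qy)$ differ by an element of $[R,R]$. For large $N$ they have the same image in $H_N$. The push-forward $\mu_N$ of $\mu$ under $\rho_N\circ\sigma$ then satisfies
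\[
\|\rho_N(q)\sqrt{\mu_N}-\sqrt{\mu_N}\|_2^2\le\|\rho_N(q)\mu_N-\mu_N\|_1<\theta\qquad\text{for all }q\in B.
\]
Since $\theta$ is arbitrary, Lemma \ref{basic}(4) gives $\SV(t_N)\to0$.

\emph{Step 4: conclusion.} Choose $N$ with $\SV(t_N)<\eta$ and set
\[
v:=\inf_{m\neq0}\SV(mt_N).
\]
By \eqref{lowerN}, $0<v<\eta$. Choose $m\ge1$ with $\SV(mt_N)\le(1+\eta)v$. Since $Q$ surjects onto $\Z$, it has a subgroup of index $m$. This subgroup, the group $H_N$ and the restriction of $\rho_N$ have the required properties.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $\kappa$ be the constant of Theorem \ref{dec}, and fix $V\in(0,\kappa)$. For every $k\ge1$, Proposition \ref{small} gives a surface $\Sigma_k$ with fundamental group $Q_k$, a homomorphism $\rho_k:Q_k\to H_k$ and a number $v_k\in(0,1/k)$ such that $t_k:=\rho_{k*}[Q_k]$ satisfies
\begin{equation}\label{tk}
\SV(t_k)\le(1+1/k)v_k,\qquad\SV(mt_k)\ge v_k\quad\text{for }m\neq0.
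\end{equation}
Setting $n_k:=\lfloor V/v_k\rfloor+1$, we have
\begin{equation}\label{nk}
V<n_kv_k\le V+v_k.
\end{equation}

\subsection{Proof of Theorem \ref{main}: construction of the group}
We first define a graph of groups with black and white vertices.

The black vertex groups are the fundamental group $P_0$ of a closed oriented surface of genus two, and the groups
\[
P_{k,i}:=H_k\times Q_k,\qquad k\ge1,\quad1\le i\le n_k.
\]
Each $P_{k,i}$ contains two copies of $Q_k$, namely
\[
Q_{k,i}^+:=\{(\rho_k(q),q):q\in Q_k\},\qquad Q_{k,i}^-:=\{(1,q):q\in Q_k\}.
\]
We write $s_{k,i}:=[Q_{k,i}^+]-[Q_{k,i}^-]\in H_2(P_{k,i})$.

The white vertex groups are the groups $\pi_1(W_k)$, $k\ge1$. Here $W_k$ is given by Lemma \ref{three}, and its boundary consists of one surface of genus two and $2n_k$ copies of $\Sigma_k$. Each boundary component gives one edge at the vertex $\pi_1(W_k)$. These edges identify the boundary subgroups with $P_0$, $Q_{k,i}^+$ and $Q_{k,i}^-$, for $1\le i\le n_k$. We choose the identifications so that the fundamental classes of the components, with the boundary orientation, correspond to
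\begin{equation}\label{orient}
-[P_0],\qquad[Q_{k,i}^+],\qquad-[Q_{k,i}^-].
\end{equation}

Let $\Gamma_0$ be the fundamental group of this graph of groups. We add one more white vertex, with group a free group $F$ of rank two, and join it to $P_0$ by an edge with trivial group. The fundamental group of the enlarged graph is $\Gamma_1=\Gamma_0*F$. It is countable and torsion-free. By Lemma \ref{three}, its action on the Bass--Serre tree satisfies the assumptions of Lemma \ref{tree}.

We now embed $\Gamma_1$ in a finitely generated group, by a variant of the method of \cite{HNN}. Let $F'$ be free on $c,d$ and put
\[
w_i:=c^i\,d\,c^{3^i},\qquad i\ge1.
\]
These elements freely generate a malnormal subgroup $K$ of $F'$. To see this, consider the labeled graph with vertex set $\Z$, with $c$-edges $p\to p+1$ and with $d$-edges $i\to-3^i$ for $i\ge1$. It is folded, and the $w_i$ form a basis of its fundamental group. By the criterion in \cite[Section 9]{KM}, it suffices to show that the off-diagonal part of its fiber product with itself is a forest.

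In that part, the $c$-edges form one line $\{(p,q):p-q=D\}$ for each $D\neq0$. Each pair $i\neq j$ of positive integers gives one $d$-edge, from the line $D=i-j$ to the line $D=3^j-3^i$. Now $|3^j-3^i|>|i-j|$, and $3^j-3^i$ determines $(i,j)$. So each line has at most one edge leading to a line with smaller $|D|$, and no edge joins lines with equal $|D|$. Hence there is no cycle.

Enumerate $\Gamma_0=\{\gamma_1,\gamma_2,\dots\}$, and let $u_1,u_2,\dots$ freely generate a subgroup of $F$. The retraction $\Gamma_1\to F$ shows that the elements $\gamma_iu_i$ freely generate a subgroup of $\Gamma_1$. We define
\[
\Gamma:=\Gamma_1*_KF',\qquad\text{identifying }\gamma_iu_i\text{ with }w_i.
\]
The group $\Gamma$ is torsion-free. Since $\gamma_i=w_iu_i^{-1}$, it is generated by $F$ and $F'$, hence by four elements. Since $H_2(K)=0$, the Mayer--Vietoris sequence shows that
\begin{equation}\label{inj}
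H_2(\Gamma_1)\to H_2(\Gamma)\quad\text{is injective.}
\end{equation}

Lemma \ref{tree} also applies to the tree of this amalgam, with $\Gamma_1$ black and $F'$ white, because $K$ is malnormal in $F'$. Combining the two applications by Lemma \ref{families}(2), we obtain a Margulis family $\E$ of $\Gamma$. Each of its members is infinite cyclic or conjugate to one of the groups $P_0$, $P_{k,i}$.

Finally, we let $h\in H_2(\Gamma)$ be the image of $[P_0]$.

\subsection{Proof of Theorem \ref{main}: upper bound}
The boundary of $W_k$ is null-homologous in $W_k$. By \eqref{orient},
\[
h=\sum_{i=1}^{n_k}s_{k,i}\quad\text{in }H_2(\Gamma),\qquad\text{for every }k.
\]
The K\"unneth formula gives
\[
H_2(P_{k,i})=H_2(H_k)\oplus\big(H_1(H_k)\otimes H_1(Q_k)\big)\oplus H_2(Q_k).
\]
The first component of $s_{k,i}$ is $t_k$ and the last one is zero. The middle one is a sum of classes of tori. Lemma \ref{basic}(1),(2),(5), together with \eqref{tk} and \eqref{nk}, yields
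\[
\SV(h)\le n_k\SV(t_k)\le(1+1/k)(V+v_k).
\]
Letting $k\to\infty$, we get $\SV(h)\le V$.

\subsection{Proof of Theorem \ref{main}: lower bound}\label{lower}
Let $C\in\C(h)$ and $e>0$ satisfy
\begin{equation}\label{excess}
\M(C)<V+e\le\min\{2V,\kappa\}.
\end{equation}
Let $\eta>0$ be so small that $\M(C)+2\eta<V+e$. Take $\varphi$ as in Lemma \ref{approx} and decompose it by Theorem \ref{dec}. Then
\begin{equation}\label{budget}
\frac13\Area(\varphi_0)+\sum_{l=1}^p\Area(\varphi_l)\le\M(C)+2\eta<V+e.
\end{equation}

After conjugation, each $E_l$ is cyclic or equal to a black vertex group. In the first case $[\varphi_l]=0$. In the second case, the lift of $\varphi_l$ defines a class in $H_2(E_l)$, whose spherical volume is at most $\Area(\varphi_l)$ by Lemma \ref{basic}(3). Call these classes $z_0\in H_2(P_0)$ and $z_{k,i}\in H_2(P_{k,i})$, and set them equal to zero for the groups which do not occur. Their images in $H_2(\Gamma)$ add up to $h$. By \eqref{budget} we have $\SV(z_0)<\kappa$, so Corollary \ref{gap} gives $z_0=0$.

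Consider the Mayer--Vietoris sequence of the graph of groups \cite[VII.9]{Brown}:
\[
\bigoplus_{\text{edges }y}H_2(G_y)\longrightarrow\bigoplus_{\text{vertices }w}H_2(G_w)\longrightarrow H_2(\Gamma_1).
\]
Take the element of the middle term with component $-[P_0]$ at $P_0$, component $z_{k,i}$ at $P_{k,i}$, and component zero at every white vertex. By \eqref{inj} it maps to zero. It is therefore the image of a finite integral combination of the boundary components of the manifolds $W_k$.

The manifold $W_k$ is aspherical, and the kernel of $H_2(\partial W_k)\to H_2(W_k)$ is generated by the whole oriented boundary. Since the white components vanish, all boundary components of $W_k$ occur with the same coefficient $m_k$. Reading off the black components by \eqref{orient}, we find
\begin{equation}\label{flow}
\sum_km_k=1,\qquad z_{k,i}=m_ks_{k,i}\quad\text{for all }k,i.
\end{equation}

By \eqref{flow} we can fix $k$ with $m_k\neq0$. The projection $P_{k,i}\to H_k$ sends $z_{k,i}$ to $m_kt_k$. By Lemma \ref{basic}(2) and \eqref{tk}, $\SV(z_{k,i})\ge v_k$ for every $i$. In particular, all the groups $P_{k,1},\dots,P_{k,n_k}$ occur in the decomposition. There is thus a set $I\subseteq\{1,\dots,p\}$ of $n_k$ indices such that
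\begin{equation}\label{pieces}
\Area(\varphi_l)\ge v_k\qquad\text{for every }l\in I.
\end{equation}
From \eqref{budget} and \eqref{nk} we deduce
\[
\M(C)+2\eta\ge n_kv_k>V.
\]
Since $\eta$ is arbitrarily small, $\M(C)\ge V$. This holds for every $C\in\C(h)$ with $\M(C)<\min\{2V,\kappa\}$, so $\SV(h)\ge V$. Property (a) is proved.

\subsection{Proof of Theorem \ref{main}: collapse of minimizing sequences}
We keep the notation of Section \ref{lower}. Subtracting $V$ from \eqref{budget}, we obtain
\[
(n_kv_k-V)+\frac13\Area(\varphi_0)+\sum_{l\in I}\big(\Area(\varphi_l)-v_k\big)+\sum_{l\ge1,\ l\notin I}\Area(\varphi_l)<e.
\]
All the terms on the left are nonnegative, by \eqref{nk} and \eqref{pieces}. Define
\[
\omega(e):=3e+\sup\{v_j:j\ge1,\ n_jv_j-V<e\}.
\]
Then
\begin{equation}\label{tiny}
\Area(\varphi_l)\le\omega(e)\qquad\text{for every }l=0,\dots,p.
\end{equation}
Moreover $\omega(e)\to0$ as $e\to0$, because $v_j\to0$ and $n_jv_j-V>0$ for each $j$.

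By \eqref{tiny} and Theorem \ref{dec}(1),(4), the measure $\|\cur\varphi\|$ gives mass at most $2\omega(e)$ to every ball of radius $1/400$. As $\eta\to0$, the cycles $\cur\varphi$ converge to $C$ in flat distance. The mass of open sets is lower semicontinuous under this convergence, so
\begin{equation}\label{balls}
\sup_{x\in X_\Gamma}\|C\|(B_{x,1/400})\le2\omega(e).
\end{equation}

Next, embed $X_\Gamma$ isometrically in a Banach space by the Kuratowski embedding, and fill each $\cur{\varphi_l}$ by Theorem \ref{iso}. By \eqref{budget} and \eqref{excess}, the areas of $\varphi_0,\dots,\varphi_p$ add up to at most $6V$. Hence $\cur\varphi$ bounds an integral current of mass at most
\[
c_2\sum_{l=0}^p\Area(\varphi_l)^{3/2}\le6c_2V\sqrt{\omega(e)}.
\]
Letting $\eta\to0$, we conclude that the intrinsic flat distance $d_{\mathcal F}$ satisfies
\begin{equation}\label{flat}
d_{\mathcal F}(C,0)\le6c_2V\sqrt{\omega(e)}.
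\end{equation}

Finally, let $(C_j)$ be a minimizing sequence. By (a), for every sufficiently small $e>0$ the cycles $C_j$ satisfy \eqref{excess} for all large $j$. Since $\omega(e)\to0$, the estimates \eqref{balls} and \eqref{flat} give (b) and (c). \qed

\begin{thebibliography}{99}

\bibitem{AK} L.~Ambrosio and B.~Kirchheim. Currents in metric spaces. \emph{Acta Math.}, 185:1--80, 2000.

\bibitem{BCG91} G.~Besson, G.~Courtois, and S.~Gallot. Volume et entropie minimale des espaces localement sym\'etriques. \emph{Invent. Math.}, 103:417--445, 1991.

\bibitem{BCG95} G.~Besson, G.~Courtois, and S.~Gallot. Entropies et rigidit\'es des espaces localement sym\'etriques de courbure strictement n\'egative. \emph{Geom. Funct. Anal.}, 5:731--799, 1995.

\bibitem{Brown} K.~S. Brown. \emph{Cohomology of groups}. Springer, 1982.

\bibitem{CN} T.~Cheetham-West and A.~Nolte. Characterizing candidates for Cannon's conjecture from geometric measure theory. arXiv:2207.01720.

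\bibitem{CM} M.~Culler and J.~W. Morgan. Group actions on $\mathbb R$-trees. \emph{Proc. London Math. Soc.}, 55:571--604, 1987.

\bibitem{DS} G.~David and S.~Semmes. Uniform rectifiability and quasiminimizing sets of arbitrary codimension. \emph{Mem. Amer. Math. Soc.}, 144(687), 2000.

\bibitem{DR} A.~De~Rosa. Minimization of anisotropic energies in classes of rectifiable varifolds. \emph{SIAM J. Math. Anal.}, 50:162--181, 2018.

\bibitem{Gromov} M.~Gromov. Filling Riemannian manifolds. \emph{J. Differential Geom.}, 18:1--147, 1983.

\bibitem{HL} N.~Heuer and C.~L\"oh. The spectrum of simplicial volume. \emph{Invent. Math.}, 223:103--148, 2021.

\bibitem{HNN} G.~Higman, B.~H. Neumann, and H.~Neumann. Embedding theorems for groups. \emph{J. London Math. Soc.}, 24:247--254, 1949.

\bibitem{JS} W.~Jaco and P.~B. Shalen. Seifert fibered spaces in 3-manifolds. \emph{Mem. Amer. Math. Soc.}, 21(220), 1979.

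\bibitem{KM} I.~Kapovich and A.~Myasnikov. Stallings foldings and subgroups of free groups. \emph{J. Algebra}, 248:608--668, 2002.

\bibitem{Kesten} H.~Kesten. Symmetric random walks on groups. \emph{Trans. Amer. Math. Soc.}, 92:336--354, 1959.

\bibitem{Myers} R.~Myers. Simple knots in compact, orientable 3-manifolds. \emph{Trans. Amer. Math. Soc.}, 273:75--91, 1982.

\bibitem{Osin} D.~V. Osin. Weakly amenable groups. \emph{Contemp. Math.}, 298:105--113, 2002.

\bibitem{RS} C.~Riedweg and D.~Sch\"appi. Singular (Lipschitz) homology and homology of integral currents. arXiv:0902.3831.

\bibitem{Serre} J.-P. Serre. \emph{Trees}. Springer, 1980.

\bibitem{Song1} A.~Song. Spherical volume and spherical Plateau problem. arXiv:2202.10636.

\bibitem{Song2} A.~Song. Hyperbolic groups and spherical minimal surfaces. arXiv:2402.10869.

\bibitem{SW} C.~Sormani and S.~Wenger. The intrinsic flat distance between Riemannian manifolds and other integral current spaces. \emph{J. Differential Geom.}, 87:117--199, 2011.

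\bibitem{Thurston} W.~P. Thurston. Three-dimensional manifolds, Kleinian groups and hyperbolic geometry. \emph{Bull. Amer. Math. Soc.}, 6:357--381, 1982.

\bibitem{Wenger05} S.~Wenger. Isoperimetric inequalities of Euclidean type in metric spaces. \emph{Geom. Funct. Anal.}, 15:534--554, 2005.

\bibitem{Wenger11} S.~Wenger. Compactness for manifolds and integral currents with bounded diameter and volume. \emph{Calc. Var. Partial Differential Equations}, 40:423--448, 2011.

\bibitem{Wilson} J.~S. Wilson. On exponential growth and uniformly exponential growth for groups. \emph{Invent. Math.}, 155:287--303, 2004.

\end{thebibliography}
\end{document}
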